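\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Blow up for the lower hybrid wave system]{Finite time blow up for the lower hybrid wave system:\\ axially symmetric data of negative energy}
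\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equations for lower hybrid waves in a magnetized plasma,
\[
\Delta(i\partial_t+\Delta_b)\phi-\partial_z^2\phi+i\{n,\phi\}=0,\qquad
(\partial_t^2-\Delta_b)n=-i\Delta_b\{\bar\phi,\phi\},
\]
where $\Delta$ and the Poisson bracket act across the magnetic field and $\Delta_b=\Delta+b\,\partial_z^2$. For every $b>0$ we prove that all smooth axially symmetric solutions on $\R^3$ with negative energy blow up in finite time. No finite variance is assumed. For $b=0$ we prove the same for waves with a fixed parallel wave number, while for general axially symmetric data we obtain blow up in finite or infinite time. The results also hold for the static equation of Musher and Sturman. The proof uses a transverse virial estimate at the shrinking scale $r\sim T-t$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

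In 1975 Musher and Sturman \cite{MS} predicted that intense electrostatic waves near the lower hybrid frequency of a magnetized plasma collapse. Their model, extended by Sotnikov--Shapiro--Shevchenko \cite{SSS} to include the inertia of the ions, couples the complex envelope $\phi$ of the electric potential to a real density perturbation $n$ with velocity $v$. We write $(x,z)\in\R^2\times Z$, where $z$ is the coordinate along the magnetic field and $Z$ is $\R$ or a circle. \emph{The operators $\nabla$ and $\Delta$ act on $x$ only.} We set
\[
\nabla_b=(\nabla,\sqrt b\,\partial_z),\qquad \Delta_b=\Delta+b\,\partial_z^2,\qquad \{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g .
\]
The system is
\begin{equation}\label{LH}
\begin{cases}
\ \Delta(i\partial_t+\Delta_b)\phi-\partial_z^2\phi+i\{n,\phi\}=0,\\[2pt]
\ \partial_tn+\nabla_b\cdot v=0,\qquad \partial_tv+\nabla_b(n+\sigma)=0,
\end{cases}
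\qquad \sigma:=-i\{\bar\phi,\phi\}=2\im(\partial_1\bar\phi\,\partial_2\phi),
\end{equation}
where $v$ is $\R^3$-valued and $\nabla_b\times v=0$. Linear waves with frequency $(k,\kappa)$ dual to $(x,z)$ have the dispersion relation
\begin{equation}\label{disp}
\Omega(k,\kappa)=|k|^2+b\kappa^2+\kappa^2/|k|^2 .
\end{equation}
The parameter $b\ge0$ is proportional to the electron to ion mass ratio. It retains the thermal dispersion and the propagation of sound along the field. Since it is small, it is often set to zero.

The flow conserves the mass $\mu=\int|\nabla\phi|^2$ and the energy
\[
E=\int_{\R^2\times Z}|\Delta\phi|^2+b|\nabla\partial_z\phi|^2+|\partial_z\phi|^2+n\sigma+\tfrac12n^2+\tfrac12|v|^2\ dx\,dz .
\]
If the ions respond instantaneously, one obtains the \emph{static equation}
\begin{equation}\label{static}
\Delta(i\partial_t+\Delta_b)\phi-\partial_z^2\phi-i\{\sigma,\phi\}=0 ,
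\end{equation}
which for $b=0$ is the equation of \cite{MS}. Whenever we refer to \eqref{static}, we put $n=-\sigma$ and $v=0$ in all formulas.

\subsection{The collapse problem}
Lower hybrid collapse has been studied extensively by scaling arguments and simulations, see \cite{SSS,KS,Sh} and the survey \cite{Rob}. It has also been proposed as an explanation of the field aligned cavities observed in the auroral ionosphere, see the discussion in \cite{SBK}. By analogy with Zakharov's theory of Langmuir waves \cite{Z}, one expects that $E<0$ forces a singularity in finite time. We know of no earlier proof that any solution of \eqref{LH} or \eqref{static} becomes singular.

The closest rigorous results concern other equations.
\begin{itemize}
\item[$\circ$] For the focusing nonlinear Schr\"odinger equation, negative energy implies finite time blow up if the variance is finite (Glassey \cite{Gl}), for radial data (Ogawa--Tsutsumi \cite{OgT}), and for partially radial data with finite variance in the remaining variables (Martel \cite{Mar}), each in a suitable range of powers.
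\item[$\circ$] For the Zakharov system, Glangetas--Merle \cite{GM} constructed self-similar blow up in the plane. Merle \cite{Me} showed that radial solutions of negative energy in two and three dimensions blow up in finite \emph{or infinite} time.
\end{itemize}
Three features of \eqref{LH} obstruct these arguments. The dispersion \eqref{disp} is singular at $k=0$ and is not convex, and there is no Glassey identity. The system has only axial symmetry, so concentration may occur anywhere on an unbounded line. Finally, as for the Zakharov system, the acoustic part of the virial is as large as the terms gained from its derivative. At a fixed scale this yields exponential growth and nothing more.

\medskip
\noindent\textbf{Our result}. We take data in the space
\[
\cX=\big\{(\phi,n,v)\ :\ \nabla\phi,\ \Omega\nabla\phi,\ (n,v),\ \nabla_b(n,v)\in H^2(\R^2\times Z),\ \ \nabla_b\times v=0\big\},
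\]
in which potentials with the same $\nabla\phi$ are identified. Each datum has a unique solution on a maximal interval $[0,T)$, see Proposition \ref{prop:lwp}. Let $(r,\vartheta)$ be polar coordinates for $x$. We call a datum \emph{axially symmetric} if $\phi=f(r,z)e^{im\vartheta}$ for some $m\in\mathbb Z$ and $(n,v)$ is invariant under rotations about the $z$-axis. If $m=0$ then $\sigma=0$, so $E<0$ implies $m\neq0$. We distinguish two cases.
\begin{itemize}
\item[(I)] $b>0$, and $Z$ is $\R$ or a circle.
\item[(II)] $b=0$, $Z$ is a circle, $f(r,z)=f_0(r)e^{i\kappa_0z}$, and $(n,v)$ does not depend on $z$.
\end{itemize}

\begin{Th}\label{main}
In case {\rm(I)} or {\rm(II)}, consider \eqref{LH} or \eqref{static} with an axially symmetric datum in $\cX$ of energy $E<0$. Then $T<\infty$ and
\begin{equation}\label{H2blow}
\limsup_{t\to T}\big(\|\nabla\phi(t)\|_{H^2}+\|n(t)\|_{H^2}\big)=\infty .
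\end{equation}
For \eqref{static}, and for \eqref{LH} provided $\Omega\nabla\partial_t\phi(0)\in L^2$, the electric field becomes unbounded:
\begin{equation}\label{supblow}
\limsup_{t\to T}\|\nabla\phi(t)\|_{L^\infty}=\infty .
\end{equation}
Moreover, with $p=4$ in case {\rm(I)} and $p=2$ in case {\rm(II)}, we have for $0\le t<T$
\begin{equation}\label{rate}
\int_0^t\Big(\|v\|_{L^2}^2+b\|\nabla\partial_z\phi\|_{L^2}^2+\int_{r\ge T-\tau}\big(|\Delta\phi|^2+n^2\big)\,dx\,dz\Big)d\tau\le \frac{C}{(T-t)^{p-1}} .
\end{equation}
\end{Th}

For $b=0$ and arbitrary dependence on $z$ we prove less. The result involves the \emph{line density}
\[
\rho(t,z)=\int_{\R^2}|\nabla\phi(t,x,z)|^2\,dx .
\]

\begin{Th}\label{main0}
Let $b=0$ and consider \eqref{LH} or \eqref{static} with an axially symmetric datum in $\cX$ of energy $E<0$. Then either $T<\infty$, or there is $c>0$ such that for all large $t$
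\[
\sup_{0\le\tau\le t}\int_Z\rho(\tau,z)^2\,dz\ge c\,t^{2/3}\qquad\text{and}\qquad
\sup_{0\le\tau\le t}\|\Delta\phi(\tau)\|_{L^2}\|\partial_z\phi(\tau)\|_{L^2}\ge c\,t^{2/3}.
\]
\end{Th}

\begin{Rem}[Examples]
A function $h\in C_c^\infty$ of the form $h(r,z)e^{im\vartheta}$ satisfies $|\hat h|\le C_N|k|^{|m|}(1+|k|+|\kappa|)^{-N}$. Hence axially symmetric $C_c^\infty$ data with $m\ne0$ and $\nabla_b\times v=0$ belong to $\cX$. Taking $h=\Delta\partial_t\phi(0)$, we see that they satisfy the extra condition for \eqref{supblow} if $|m|\ge3$ or if they do not depend on $z$.

Let $\varphi\neq0$ be such a potential and take $\phi=\lambda\varphi$, $n=-\sigma$, $v=0$. Then $E=c_1\lambda^2-c_2\lambda^4$ with $c_2>0$, so $E<0$ for large $\lambda$. On $\R^3$, replacing $\varphi$ by $\varphi(\cdot/\epsilon)$ with $\epsilon\le1$ keeps $E<0$ and multiplies $\mu$ by $\epsilon$. So for $b>0$ collapse occurs with arbitrarily small mass.
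\end{Rem}

\begin{Rem}[Scope]
(i) We do \emph{not} prove finite time blow up on $\R^3$ for $b=0$. Our bound for $T$ degenerates as $b\to0$. We also do not treat data without symmetry, or the variant of the model in which the outer factor $\Delta$ in \eqref{LH} is replaced by $\Delta_b$.

(ii) The proof of \eqref{rate} applies to every axially symmetric solution with $m\neq0$ and $T<\infty$, whatever its energy. In case (II) the exponent is the one given formally by self-similar collapse at the scale $r\sim T-t$.
\end{Rem}

\subsection{Outline of the paper and notation}
\emph{Outline}. Section \ref{sec:local} contains the local theory. There we avoid the loss of derivatives by differentiating in time, as in Ozawa--Tsutsumi \cite{OzT}.

In Section \ref{sec:virial} we estimate a virial which acts on $x$ only and is truncated at $r\sim R$. It has a wave part and an acoustic part, as in \cite{Me}, and the exterior energy absorbs the truncation errors, as in \cite{OgT}. Because of the bracket structure of $\sigma$, the remaining error is $R^{-2}\int\rho^2dz$, at \emph{every} scale $R$. For the dipole modes $m=\pm1$ the usual multiplier is unbounded on $\|\partial_z\phi\|_{L^2}$. We repair it by a nonlocal term which pairs the radius $r$ with a radius of order $R^2/r$.

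In Section \ref{sec:acoustic} we show that a large dissipation at scale $R$ produces a larger one at scale $R/2$ within a time $O(R)$. This gives an a priori bound. Choosing the radius according to the remaining time is familiar from the rate estimates of Merle--Rapha\"el--Szeftel \cite{MRS}. Section \ref{sec:final} concludes the proofs.

\smallskip
\emph{Notation}. We write $\|\cdot\|$ and $\langle f,g\rangle=\int\bar fg$ for the norm and inner product of $L^2(\R^2\times Z)$. The Fourier multiplier with symbol \eqref{disp} is again denoted by $\Omega$. We set $|Z|^{-1}=0$ if $Z=\R$.

\section{The local Cauchy theory}\label{sec:local}

Let $D=\partial_1-i\partial_2$ and $\bar D=\partial_1+i\partial_2$, so that $D\bar D=\Delta$. The multiplier $\cB=\bar DD^{-1}$ is unitary on every $H^j$. For the unknown $U=D\phi$ we have
\[
|\nabla\phi|^2=\tfrac12\big(|U|^2+|\cB U|^2\big),\qquad \sigma=\tfrac12\big(|U|^2-|\cB U|^2\big),\qquad
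\bar D(nU)-D(n\cB U)=-2i\{n,\phi\}.
\]
Therefore the first line of \eqref{LH} is equivalent to
\begin{equation}\label{Ueq}
i\partial_tU=\Omega U+\cK_nU,\qquad \cK_nU:=\tfrac12\big(nU-\cB^*(n\cB U)\big).
\end{equation}
The operator $\cK_n$ is symmetric and $\langle \cK_nU,U\rangle=\int n\sigma$. Further $\mu=\|U\|^2$ and
\begin{equation}\label{energy}
E=\|\nabla U\|^2+b\|\partial_zU\|^2+\|\partial_z\phi\|^2+\int n\sigma+\tfrac12\|n\|^2+\tfrac12\|v\|^2 ,
\end{equation}
where the first three terms add up to $\langle\Omega U,U\rangle$.

We use the following standard fact, see \cite[Chapter 6, Theorem 1.5]{Pa} and its proof.

\begin{Lemma}\label{lem:lin}
Let $\Omega$ be self-adjoint on a Hilbert space $\mathcal H$. Let $K\in C^1([0,\delta];\mathcal L(\mathcal H))$, $S\in C^1([0,\delta];\mathcal H)$ and $W(0)\in\operatorname{dom}\Omega$. Then the mild solution of $i\partial_tW=(\Omega+K)W+S$ belongs to $C^1([0,\delta];\mathcal H)\cap C([0,\delta];\operatorname{dom}\Omega)$, and $\partial_tW$ is the mild solution of the differentiated equation.
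\end{Lemma}

If $K$ is symmetric and $S$ is continuous, every mild solution satisfies $\|W(t)\|_{\mathcal H}\le\|W(0)\|_{\mathcal H}+\int_0^t\|S\|_{\mathcal H}$. We introduce the norms
\[
\|U\|_{\cD}=\|U\|_{H^2}+\|\Omega U\|_{H^2},\qquad \|(n,v)\|_{\cW}=\|(n,v)\|_{H^2}+\|\nabla_b(n,v)\|_{H^2}.
\]

\begin{Prop}\label{prop:lwp}
Let $b\ge0$. For each datum in $\cX$, the system \eqref{LH}, respectively \eqref{static}, has a unique maximal solution with
\[
U\in C([0,T);\cD)\cap C^1([0,T);H^2),\qquad (n,v)\in C([0,T);\cW).
\]
It conserves $\mu$, $E$, the axial symmetry and the form in {\rm(II)}. If $T<\infty$, then \eqref{H2blow} holds.
\end{Prop}

\begin{proof}
The space $H^2$ is an algebra. The symbol $a(\xi)=|k|^2+b\kappa^2$ satisfies $a\le\Omega$ and $a(\xi+\eta)\le2a(\xi)+2a(\eta)$. Hence
\begin{equation}\label{tame}
\|(1-\Delta_b)(\bar U_1U_2)\|_{H^2}\lesssim\|U_1\|_{\cD}\|U_2\|_{H^2}+\|U_1\|_{H^2}\|U_2\|_{\cD}.
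\end{equation}
Let $\delta\le1$ and $Y_\delta=C([0,\delta];\cD)\cap C^1([0,\delta];H^2)$. Given $U\in Y_\delta$ with the prescribed initial value, we solve the acoustic equations. Their free flow is isometric on $\cW$, and the source $(0,-\nabla_b\sigma)$ is continuous in $\cW$ by \eqref{tame}. Thus $n\in C^1([0,\delta];H^2)$. For \eqref{static} we simply put $n=-\sigma$.

In both cases $U\mapsto S=\cK_nU$ is bounded and Lipschitz from balls of $Y_\delta$ into $C^1([0,\delta];H^2)$, uniformly in $\delta$, and $S(0)$ is fixed by the datum. Let $\tilde U$ solve $i\partial_t\tilde U=\Omega\tilde U+S$ with the same initial value. Lemma \ref{lem:lin} with $\mathcal H=H^2$, together with $\Omega\tilde U=i\partial_t\tilde U-S$, gives
\[
\|\tilde U\|_{Y_\delta}\lesssim\|U(0)\|_{\cD}+\|S(0)\|_{H^2}+\delta\|S\|_{C^1H^2}.
\]
The same estimate holds for differences, without the first two terms. So $U\mapsto\tilde U$ is a contraction on a large ball if $\delta$ is small in terms of the norm of the datum. This proves existence and uniqueness. Uniqueness implies that the symmetries persist.

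The mass is conserved since $\cK_n$ is symmetric. By \eqref{Ueq} the derivative of $\langle\Omega U,U\rangle+\int n\sigma$ is $\int\sigma\,\partial_tn$. In both models the derivative of $\frac12\|n\|^2+\frac12\|v\|^2$ is $-\int\sigma\,\partial_tn$. So $E$ is conserved.

Finally let $T<\infty$ and suppose that $\|U\|_{H^2}+\|n\|_{H^2}$ is bounded. For \eqref{LH} put $N=1+\|\partial_tU\|_{H^2}+\|(n,v)\|_{\cW}$, and for \eqref{static} omit the last term. By \eqref{Ueq} and \eqref{tame}, the norms $\|U\|_{\cD}$, $\|\partial_tS\|_{H^2}$ and $\|(0,\nabla_b\sigma)\|_{\cW}$ are $O(N)$. Gronwall's inequality bounds $N$, so the solution extends beyond $T$, a contradiction.
\end{proof}

\begin{Prop}\label{prop:sup}
Assume case {\rm(I)} or {\rm(II)} and $T<\infty$. For \eqref{LH} assume also $\Omega\,\partial_tU(0)\in L^2$. Then \eqref{supblow} holds.
\end{Prop}

\begin{proof}
Suppose that $U$ and $\cB U$ are uniformly bounded on $[0,T)$. We contradict \eqref{H2blow}. For \eqref{static}, the product estimate in $H^2\cap L^\infty$ gives $\|\cK_\sigma U\|_{H^2}\lesssim\|U\|_{H^2}$, and Gronwall's inequality applies.

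Now consider \eqref{LH}. In cases (I) and (II) the $\cW$ norm is equivalent to the $H^3$ norm, and $\|W\|_{H^{j+2}}\lesssim\|W\|_{H^j}+\|\Omega W\|_{H^j}$ for $W=U$ and $W=\partial_tU$.

\underline{\emph{Step 1}}. Let $N_1=1+\|\partial_tU\|+\|(n,v)\|_{H^1}$. Since $\|\cK_nU\|\lesssim\|n\|$, equation \eqref{Ueq} gives $\|U\|_{H^2}\lesssim N_1$, and so $\|\sigma\|_{H^2}\lesssim N_1$. The function $\partial_tU$ is a mild solution of
\begin{equation}\label{Uteq}
i\partial_t(\partial_tU)=(\Omega+\cK_n)\partial_tU+\cK_{\partial_tn}U ,
\end{equation}
and the last term is $O(N_1)$ in $L^2$. By Gronwall's inequality $N_1$ is bounded, and hence so is $\|U\|_{H^2}$.

\underline{\emph{Step 2}}. We have $n\in C^1H^2$ and $\partial_t^2n=\Delta_b(n+\sigma)\in CL^2$. So Lemma \ref{lem:lin} applies to \eqref{Uteq} with $\mathcal H=L^2$. Let $N_2=1+\|\partial_t^2U\|+\|(n,v)\|_{H^3}$. From \eqref{Uteq}, Step 1 and $\|W\|_{L^\infty}\lesssim\|W\|^{1/4}\|W\|_{H^2}^{3/4}$ we get
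\[
\|\partial_tU\|_{H^2}\lesssim N_2+\|\partial_tU\|_{H^2}^{3/4},\qquad\text{hence}\qquad \|\partial_tU\|_{H^2}\lesssim N_2 .
\]
Then $\|U\|_{H^4}\lesssim N_2$ by \eqref{Ueq}, and $\|\sigma\|_{H^4}+\|\partial_t^2n\|\lesssim N_2$. The source in the equation for $\partial_t^2U$ is $2\cK_{\partial_tn}\partial_tU+\cK_{\partial_t^2n}U$, which is $O(N_2)$ in $L^2$. Therefore $N_2$ is bounded, and in particular so is $\|n\|_{H^2}$.
\end{proof}

\section{The cylindrical region $r\lesssim R$: a transverse virial estimate}\label{sec:virial}

From now on the solution is axially symmetric with $m\neq0$. Reflection in $x_2$, combined with a change of sign of $(n,v)$, is a symmetry which reverses $m$. So we assume $m\ge1$. We fix $R>0$ and use the variable
\[
s=\log(r/R),\qquad f':=\partial_sf=r\partial_rf,\qquad dx=r^2\,ds\,d\vartheta .
\]
\emph{No constant in this section depends on $R$.}

\subsection{Potentials}
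Let $U=r^{-1}u(s,z)e^{i(m-1)\vartheta}\in L^2$, so that $u\in L^2(ds\,dz)$. The equation $f'+mf=u$ has a unique solution in $L^2(ds\,dz)$, namely
\[
f(s)=\int_{-\infty}^se^{-m(s-s_1)}u(s_1)\,ds_1 .
\]
We call $f$ the \emph{potential} of $U$. The function $\phi=fe^{im\vartheta}$ satisfies $\phi/r\in L^2$, $\nabla\phi\in L^2$ and $D\phi=U$. Direct computation gives
\begin{equation}\label{pot}
r^2|\nabla\phi|^2=|f'|^2+m^2|f|^2,\qquad \sigma=mr^{-2}(|f|^2)',\qquad \sup_s|f(s,z)|^2\le\rho(z).
\end{equation}
If $U\in\cD$, then $D^{-1}\partial_zU\in L^2$ by \eqref{disp}. This function equals $\partial_z\phi$, since both have the same gradient and the same angular dependence.

\subsection{The multiplier}
Let $g_0(s)=(1-e^{2s})\zeta(s)$, where $\zeta$ is smooth and nonincreasing, $\zeta=1$ for $s\le-2$ and $\zeta=0$ for $s\ge-1$. For a parameter $L\ge4$, to be fixed in Lemma \ref{lem:parallel}, we put
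\[
g(s)=\frac1L\int_0^Lg_0(s+\tau)\,d\tau,\qquad w=1-g,\qquad X=g\,x,\qquad \gamma=mg'+\tfrac12g''.
\]
Then $g=0$ for $s\ge0$, and $w=c_Le^{2s}$ for $s\le-L-2$ with $c_L\le e^{2L}$. In particular $X$ is a smooth vector field on $\R^2$ with compact support, and $\dv X=2g+g'$. Using $0\le g\le g_0$ and $Lg'(s)=g_0(s+L)-g_0(s)$, we find
\begin{gather}
-L^{-1}\le g'\le0,\qquad \min(e^{2s},1)\le w\le C_L\,r^2/R^2,\qquad |X|\le R\sqrt w,\label{g1}\\
|g'|+|g''|+|\gamma|\le C_Lw,\qquad |\Delta\dv X|\le C_LR^{-2},\label{g2}\\
\gamma=-\frac mL\one_{[-L,0]}+\frac1L\,O\big(e^{-2|s|}+e^{-2|s+L|}\big).\label{g3}
\end{gather}
Here and below, $O(\cdot)$ is uniform in $L$, and all constants may depend on $m$.

Consider the skew-symmetric operator $\cA^0U=X\cdot\nabla U+\frac12(\dv X)U$. It acts on $u$ by $u\mapsto gu'+\frac12g'u$. Applying $\partial_s+m$, one checks that the potential of $\cA^0U$ is
\begin{equation}\label{psi0}
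gf'-\tfrac12g'f+\psi_0,\qquad \psi_0(s)=\int_{-\infty}^se^{-m(s-s_1)}\gamma(s_1)f(s_1)\,ds_1 .
\end{equation}
For $r\ge R$ the function $\psi_0$ is a multiple of $r^{-m}$. If $m=1$, this tail is not in $L^2(\R^2)$, so it cannot be paired with $\partial_z^2\phi$. We remove it as follows.

\subsection{The dipole correction}
Fix a smooth nondecreasing $\chi_0$ with $\chi_0=0$ on $(-\infty,1]$ and $\chi_0=1$ on $[2,\infty)$. Put
\[
\chi(s)=\chi_0(s/\sqrt L),\qquad \Theta(s,s_1)=\chi(s)\,\chi(s+s_1+3L),\qquad k(s,s_1)=\tfrac12e^{s_1-s}g(s_1)\Theta(s,s_1).
\]

\begin{Def}
For $m\ge2$ let $\cC=0$. For $m=1$ and $f\in C_c^\infty(\R)$ let
\begin{equation}\label{Cdef}
\cC f(s)=\int\big(k(s,s_1)-k(s_1,s)\big)\,(f-f'')(s_1)\,ds_1 .
\end{equation}
\end{Def}

Let $d_\pm=\partial_{s_1}\pm\frac12\partial_{s_1}^2$. For $m=1$, integration by parts gives $\cC f=\psi_1+\psi_2$, where
\begin{equation}\label{psi12}
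\begin{aligned}
\psi_1(s)&=-\int e^{s_1-s}\,d_+\big[g(s_1)\Theta(s,s_1)\big]f(s_1)\,ds_1,\\
\psi_2(s)&=-g(s)\int e^{s-s_1}\,d_-\big[\Theta(s_1,s)\big]f(s_1)\,ds_1 .
\end{aligned}
\end{equation}

\begin{Lemma}\label{lem:C}
The operator $\cC$ extends to a bounded skew-adjoint operator on $H^1(\R,ds)$. Moreover
\begin{equation}\label{Cbound}
\|w^{-1}\partial_s^j\cC f\|_{L^q(ds)}\le C_L\|f\|_{L^q(ds)},\qquad j=0,1,2,\quad q=2,\infty .
\end{equation}
\end{Lemma}

\begin{proof}
Let $m=1$. The kernel of $\psi_1$ and its $s$-derivatives are $O(e^{s_1-s})$. They are supported in $s_1\le0\le s$, where $w(s)=1$.

On the support of the kernel of $\psi_2$ we have $s\le0$ and $s+s_1\ge-3L$. Since a derivative falls on one of the two cutoffs, we also have $s_1\le2\sqrt L$ or $s+s_1+3L\le2\sqrt L$. Hence $|s+s_1|\le3L$, and $e^{s-s_1}\le e^{3L}e^{2s}\le e^{3L}w(s)$. So this kernel and its $s$-derivatives are bounded by $C_Lw(s)\one_{|s+s_1|\le3L}$.

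Now \eqref{Cbound} follows from Schur's test, and $\cC$ is bounded on $H^1$. For test functions, $\langle f_1,\cC f\rangle_{H^1}$ is the integral of the real antisymmetric kernel in \eqref{Cdef} against $\overline{(f_1-f_1'')}(s)\,(f-f'')(s_1)$. Hence $\cC$ is skew-adjoint.
\end{proof}

We let $\cC$ act for each fixed $z$ and define the full multiplier
\[
\cA U=\cA^0U+D\Psi,\qquad \Psi=(\cC f)e^{im\vartheta}.
\]
For $m=1$ we have $\|U\|^2=2\pi\int\|f\|_{H^1(ds)}^2dz$. So $U\mapsto D\Psi$ is bounded and skew-adjoint on the subspace of $L^2$ with the angular dependence of $U$. Thus $\cA$ is skew-symmetric and commutes with $\partial_z$. The potential of $\cA U$ is
\begin{equation}\label{F}
F=gf'-\tfrac12g'f+\psi,\qquad \psi=\psi_0+\cC f .
\end{equation}
Since $w$ is nondecreasing and $\psi_0'=\gamma f-m\psi_0$, the bounds \eqref{pot}, \eqref{g2} and \eqref{Cbound} imply
\begin{equation}\label{psibound}
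|\psi|+|\psi'|\le C_L\,w\sqrt\rho .
\end{equation}

The next lemma controls the singular part of the dispersion.

\begin{Lemma}\label{lem:parallel}
If $L=L(m)$ is large enough, then for $U\in\cD$ of the above form
\[
\re\langle\partial_z^2\Delta^{-1}U,\cA U\rangle\le\|\partial_z\phi\|^2 .
\]
\end{Lemma}

\begin{proof}
Put $h=r\partial_zf$, so that $\|\partial_z\phi\|^2=2\pi\iint|h|^2\,ds\,dz$. By \eqref{psi0} and \eqref{psi12} we have $r\partial_z\psi=\cT h$ for an integral operator $\cT$ in the variable $s$. We claim that $\cT$ is bounded on $L^2(ds)$ and that for large $L$
\begin{equation}\label{Tclaim}
\Big|\int\bar h\,\cT h\,ds\Big|\le\frac34\int|h|^2\,ds .
\end{equation}
Granting this, $\Phi=Fe^{im\vartheta}$ satisfies $\partial_z\Phi\in L^2$ and $D\partial_z\Phi=\partial_z\cA U$. By Plancherel's theorem the quantity to be estimated equals $\re\langle\partial_z\phi,\partial_z\Phi\rangle$. Using \eqref{F} and integrating by parts once, we obtain
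\[
\re\langle\partial_z\phi,\partial_z\Phi\rangle=2\pi\iint\Big(-(g+g')|h|^2+\re(\bar h\,\cT h)\Big)ds\,dz\le\Big(\frac1L+\frac34\Big)\|\partial_z\phi\|^2 ,
\]
which proves the lemma. It remains to show \eqref{Tclaim}.

\underline{\emph{Case $m\ge2$}}. The kernel of $\cT$ is $e^{-(m-1)(s-s_1)}\gamma(s_1)\one_{s_1<s}$. By \eqref{g3} and Young's inequality, $\cT$ has norm $O(1/L)$.

\underline{\emph{Case $m=1$}}. Now $\gamma=d_+g$, and $s_1<s$ on the support of $\chi(s)\gamma(s_1)$. Hence $\cT=\cT_1+\cT_2+\cT_3$, with kernels
\begin{align*}
\cT_1(s,s_1)&=(1-\chi(s))\,\gamma(s_1)\one_{s_1<s},\\
\cT_2(s,s_1)&=\chi(s)\,d_+\big[g(s_1)\big(1-\chi(s+s_1+3L)\big)\big],\\
\cT_3(s,s_1)&=-g(s)e^{2(s-s_1)}\,d_-\big[\Theta(s_1,s)\big].
\end{align*}
\begin{itemize}
\item[$\bullet$] The kernel $\cT_1$ vanishes for $s\ge2\sqrt L$. By \eqref{g3} it differs from $-L^{-1}\one_{-L<s_1<s<0}$ by a kernel of Hilbert--Schmidt norm $O(L^{-1/4})$. The main part has Hilbert--Schmidt norm $1/\sqrt2$.
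\item[$\bullet$] The kernel $\cT_2$ is supported in $s\ge0$, $s_1\le-2L-s$, where $g(s_1)=1-c_Le^{2s_1}$. So it differs from $-\chi(s)(\chi'+\frac12\chi'')(s+s_1+3L)$ by a kernel of Hilbert--Schmidt norm $O(e^{-2L})$. The main part has the same support restriction, and its operator norm is at most $\|\chi'+\frac12\chi''\|_{L^1}=1+O(L^{-1/2})$.
\item[$\bullet$] The kernel $\cT_3$ is supported in $s\le0$, $s_1\ge\sqrt L$. Its Hilbert--Schmidt norm is $O(e^{-2\sqrt L})$.
\end{itemize}
Altogether,
\[
\Big|\int\bar h\,\cT h\,ds\Big|\le\frac1{\sqrt2}\|h\|_{L^2(-L,0)}^2+\|h\|_{L^2(-\infty,-L)}\|h\|_{L^2(0,\infty)}+O(L^{-1/4})\|h\|_{L^2(\R)}^2 .
\]
The three intervals are disjoint, so the right side is at most $(2^{-1/2}+O(L^{-1/4}))\|h\|_{L^2(\R)}^2$. This gives \eqref{Tclaim}.
\end{proof}

\subsection{The virial inequality}
We fix $L$ as in Lemma \ref{lem:parallel}. Writing $X\cdot v=X_1v_1+X_2v_2$, we define the virial and its dissipation by
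\begin{align*}
M_R&=\im\langle U,\cA U\rangle+\int n\,X\cdot v,\\
G_R&=\frac12\int w\big(|\nabla U|^2+n^2\big)+\frac12\|v\|^2+b\|\partial_zU\|^2 .
\end{align*}
Note that $G_R$ is nonincreasing in $R$. On compact subintervals of $[0,T)$ it is bounded uniformly in $R$.

\begin{Prop}\label{prop:virial}
Let $b\ge0$. There is $C_m$, depending only on $m$, such that for all $R>0$ and $t\in[0,T)$
\begin{gather}
|M_R|\le R\,G_R+C_m(1+R)\mu,\label{Mbound}\\[3pt]
\boxed{\ \frac{d}{dt}M_R\le2E-G_R-b\|\partial_zU\|^2+\frac{C_m}{R^2}\Big(\mu+\int_Z\rho^2\,dz\Big).\ }\label{virial}
\end{gather}
\end{Prop}

\begin{proof}
The term $\frac12(\dv X)U$ does not contribute to $M_R$. So \eqref{Mbound} follows from $|X|\le R\sqrt w$, the Cauchy--Schwarz inequality and $\|D\Psi\|\le C\|U\|$.

Since $\cA$ is skew-symmetric and $U\in C^1H^2$, equation \eqref{Ueq} gives
\[
\frac d{dt}\im\langle U,\cA U\rangle=2\re\langle\Omega U,\cA U\rangle+2\re\langle\cK_nU,\cA U\rangle,\qquad \Omega=-\Delta-b\,\partial_z^2+\partial_z^2\Delta^{-1}.
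\]

\underline{\emph{Step 1: dispersion}}. The term $b\,\partial_z^2$ contributes $2b\re\langle\partial_zU,\cA\partial_zU\rangle=0$. Next, $\partial_iX_j=g\delta_{ij}+g'x_ix_j/r^2$. The usual integration by parts, together with \eqref{g1} and \eqref{g2}, gives
\[
2\re\langle-\Delta U,\cA^0U\rangle=\int2g|\nabla U|^2+2g'|\partial_rU|^2-\tfrac12(\Delta\dv X)|U|^2\le2\int g|\nabla U|^2+\frac{C\mu}{R^2}.
\]
For the correction we note that $|\nabla^2\Psi|+|\nabla\Psi|/r\le Cr^{-2}\sum_{j\le2}|\partial_s^j\cC f|$. By \eqref{Cbound} and $w\le Cr^2/R^2$, it follows that $\nabla D\Psi\in L^2$ and $\int|\Delta\Psi|^2/w\le C\mu R^{-2}$. As $|\Delta\phi|=|\bar DU|\le\sqrt2|\nabla U|$, we get
\[
2\re\langle-\Delta U,D\Psi\rangle=2\re\langle\Delta\phi,\Delta\Psi\rangle\le\int w|\nabla U|^2+\frac{C\mu}{R^2}.
\]
Together with Lemma \ref{lem:parallel}, these estimates give
\begin{equation}\label{step1}
2\re\langle\Omega U,\cA U\rangle\le2\|\nabla U\|^2+2\|\partial_z\phi\|^2-\int w|\nabla U|^2+\frac{C\mu}{R^2}.
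\end{equation}

\underline{\emph{Step 2: sound}}. Since $\nabla_b\times v=0$, the acoustic equations give
\[
\frac d{dt}\int n\,X\cdot v=\int\sum_{i,j=1}^2\partial_iX_j\,v_iv_j+\tfrac12(\dv X)\big(n^2-|v|^2\big)-n\,X\cdot\nabla\sigma .
\]
This identity also holds for \eqref{static}, where both sides vanish. An axially symmetric curl free field has no angular component. So the terms containing $v$ equal $\frac12g'v_r^2-(g+\frac12g')v_3^2$, which is at most $\frac12|v|^2$. Therefore
\begin{equation}\label{step2}
\frac d{dt}\int n\,X\cdot v\le\|n\|^2-\int wn^2+\frac12\|v\|^2-\int n\,X\cdot\nabla\sigma .
\end{equation}

\underline{\emph{Step 3: coupling}}. Let $q=|f|^2$. Polarizing the identity $\langle\cK_nU,U\rangle=\int n\sigma$ and using \eqref{pot}, we find
\[
2\re\langle\cK_nU,\cA U\rangle=\int n\,mr^{-2}\big(2\re\bar fF\big)' .
\]
By \eqref{F} we have $(2\re\bar fF)'=gq''-g''q+2\re(\bar f\psi)'$. On the other hand $X\cdot\nabla\sigma=mr^{-2}g(q''-2q')$. The second derivatives cancel, and
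\[
2\re\langle\cK_nU,\cA U\rangle-\int n\,X\cdot\nabla\sigma=2\int n\sigma+\int n\,e,\qquad
e=\frac m{r^2}\Big(2\re(\bar f\psi)'-g''q-2wq'\Big).
\]
Each term of $e$ contains a factor $f$ or $f'$, which is at most $r|\nabla\phi|$. By \eqref{pot}, \eqref{g2} and \eqref{psibound}, the other factor is $O(w\sqrt\rho)$. Hence $|e|\le Cr^{-1}w\sqrt\rho\,|\nabla\phi|$. Using $w\le Cr^2/R^2$ once more, we obtain
\begin{equation}\label{step3}
\int n\,e\le\frac12\int wn^2+\frac12\int\frac{e^2}{w}\le\frac12\int wn^2+\frac C{R^2}\int_Z\rho^2\,dz .
\end{equation}

We add the three steps and compare with \eqref{energy}. The result is
\[
\frac d{dt}M_R\le2E-\int w|\nabla U|^2-\frac12\int wn^2-\frac12\|v\|^2-2b\|\partial_zU\|^2+\frac C{R^2}\Big(\mu+\int_Z\rho^2\,dz\Big),
\]
which implies \eqref{virial}.
\end{proof}

In case (II) the line density is constant, $\rho=\mu/|Z|$. In case (I) we use $\rho=\int|U|^2dx$ to get
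\[
\int_Z\rho^2\,dz\le\mu\sup_z\rho\le\mu\Big(\frac\mu{|Z|}+\int_Z|\partial_z\rho|\,dz\Big)\le\frac{\mu^2}{|Z|}+2\mu^{3/2}\|\partial_zU\| .
\]
The last term is absorbed by $b\|\partial_zU\|^2$ in \eqref{virial}, at the cost of $C_m^2\mu^3/(bR^4)$. So in both cases, with $p$ as in Theorem \ref{main},
\begin{equation}\label{closed}
\frac d{dt}M_R\le2E-G_R+C_*\big(R^{-2}+R^{-p}\big)\qquad\text{for all }R>0,
\end{equation}
where $C_*$ depends only on $m$, $b$, $\mu$ and $Z$.

\section{The acoustic region $r\lesssim T-t$: an a priori bound}\label{sec:acoustic}

At a fixed scale $R$, the estimates \eqref{Mbound} and \eqref{closed} show that a large dissipation grows like $e^{t/R}$. We now pass to smaller and smaller scales.

\begin{Lemma}\label{lem:cascade}
Let $p\in\{2,4\}$, $\Gamma>0$ and $0<T_1<T$, and put $\Gamma_R=\Gamma R^{-p}$. Suppose that for all $0<R\le1$ we have, on $[0,T_1]$,
\begin{equation}\label{hyp}
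\frac d{dt}M_R\le-G_R+\Gamma_R,\qquad |M_R|\le R\,(G_R+\Gamma_R),\qquad M_R(0)\le R\,\Gamma_R .
\end{equation}
Then
\begin{equation}\label{apriori}
\boxed{\ \int_{t-R}^tG_R\,d\tau\le32\,R\,\Gamma_R\qquad\text{whenever }0<R\le1\text{ and }R\le t\le T_1-24R.\ }
\end{equation}
\end{Lemma}

\begin{proof}
The first two hypotheses give $\frac d{dt}M_R\le-M_R/R+2\Gamma_R$. With the third, this implies $M_R\le2R\Gamma_R$ on $[0,T_1]$.

Call $(t,R)$ \emph{bad} if it lies in the range of \eqref{apriori} and violates the inequality. Let $(t,R)$ be bad, and put $Y(\tau)=\int_{t-R}^\tau G_R$. For $t\le\tau\le t+12R$ we have
\[
Y(\tau)\le M_R(t-R)-M_R(\tau)+13R\Gamma_R\le R\,\frac{dY}{d\tau}+16R\Gamma_R .
\]
Since $Y(\tau)\ge Y(t)>32R\Gamma_R$, it follows that $\frac{dY}{d\tau}\ge Y/(2R)$. Hence $Y(t+12R)>32e^6R\Gamma_R$.

We divide $[t-R,t+12R]$ into $26$ intervals of length $R/2$. Since $G_{R/2}\ge G_R$ and $e^6/26>8\ge2^{p-1}$, one of them, say $[t_1-R/2,t_1]$, satisfies
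\[
\int_{t_1-R/2}^{t_1}G_{R/2}\,d\tau>32\cdot2^{p-1}R\,\Gamma_R=32\,\frac R2\,\Gamma_{R/2}.
\]
Also $R/2\le t_1\le T_1-12R$. So $(t_1,R/2)$ is bad.

By induction there are bad pairs $(t_j,R_j)$ with $R_j=2^{-j}R$. Thus $\sup_{[0,T_1]}G_{R_j}>32\,\Gamma R_j^{-p}\to\infty$. This is impossible, because $T_1<T$ and so $G_R$ is bounded on $[0,T_1]$ uniformly in $R$.
\end{proof}

\section{Collapse: Proof of Theorems \ref{main} and \ref{main0}}\label{sec:final}

In this section $C$ may depend on the datum, but not on time. By \eqref{Mbound},
\begin{equation}\label{M0}
|M_R(0)|\le C(1+R)\qquad\text{for all }R>0 .
\end{equation}
We first record how negative energy enters. Suppose that $E<0$, that $R_0\ge1$, and that $\frac d{dt}M_{R_0}\le E$ on $[0,T_1]$. Then $-M_{R_0}(\tau)\ge|E|\tau-CR_0$ by \eqref{M0}. Hence \eqref{Mbound} gives
\begin{equation}\label{growth}
G_1(\tau)\ge G_{R_0}(\tau)\ge\frac{|E|\,\tau}{R_0}-C,\qquad 0\le\tau\le T_1,
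\end{equation}
with $C$ independent of $R_0$.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{Mbound}, \eqref{closed} and \eqref{M0}, the hypotheses \eqref{hyp} hold with one constant $\Gamma$ for all $T_1<T$.

Suppose that $T=\infty$. Lemma \ref{lem:cascade} with $R=1$ gives
\[
\int_{t-1}^tG_1\,d\tau\le32\,\Gamma\qquad\text{for all }t\ge1 .
\]
Choose $R_0\ge1$ with $C_*(R_0^{-2}+R_0^{-p})\le|E|$. By \eqref{closed} we have $\frac d{dt}M_{R_0}\le E$ for all times. So $G_1(\tau)\to\infty$ by \eqref{growth}, a contradiction. Thus $T<\infty$. The statements \eqref{H2blow} and \eqref{supblow} follow from Propositions \ref{prop:lwp} and \ref{prop:sup}.

It remains to prove \eqref{rate}. Let $T-t\le\min(25,T/2)$, and put $R=(T-t)/25$ and $T_1=t+24R$. For $\tau\le t$ we have $w=1$ on $\{r\ge T-\tau\}$. So the integrand in \eqref{rate} is at most $4G_R(\tau)$. By \eqref{apriori}, its integral over $[t-R,t]$ is at most $C(T-t)^{1-p}$. We apply this at the times $t_j$ given by $T-t_j=(26/25)^j(T-t)$, as long as $T-t_j\le\min(25,T/2)$, and sum the geometric series. The remaining times lie in a fixed compact subinterval of $[0,T)$, on which the integrand is bounded.
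\end{proof}

\begin{proof}[Proof of Theorem \ref{main0}]
Suppose that $T=\infty$. Let $T_1\ge25$ and put
\[
P=1+\sup_{0\le\tau\le T_1}\int_Z\rho(\tau,z)^2\,dz .
\]
By Proposition \ref{prop:virial} and \eqref{M0}, the hypotheses \eqref{hyp} hold on $[0,T_1]$ with $p=2$ and $\Gamma=CP$. By \eqref{virial} we also have $\frac d{dt}M_{R_0}\le E$ on $[0,T_1]$ for $R_0=C\sqrt P$. We compare \eqref{growth} with \eqref{apriori} at $R=1$ and $t=T_1-24$. This gives
\[
\frac{|E|\,(T_1-25)}{C\sqrt P}-C\le CP .
\]
Hence $P\ge c\,T_1^{2/3}$ for large $T_1$, which is the first claim.

For the second claim we use $\partial_z\rho=-2\re\int\Delta\bar\phi\,\partial_z\phi\,dx$. It implies
\[
\int_Z\rho^2\,dz\le\frac{\mu^2}{|Z|}+2\mu\,\|\Delta\phi\|\,\|\partial_z\phi\| . \qedhere
\]
\end{proof}

\end{document}
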